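\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\bz}{{\mathbf z}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\supp}{\mathrm{supp}}

\title{Determinant maximization subject to a partition matroid constraint\\ via random orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}

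\begin{document}

\maketitle

\begin{abstract}
Given vectors $\bv_j$ in dimension $d$ and a partition matroid of rank $m\ge d$, Sun and Vondr\'ak showed how to find a basis $S$ that maximizes $\det(\sum_{j\in S}\bv_j\bv_j^T)$ up to a factor of $e^{O(d)}$. For $m\le d$, they approximate the largest spanned volume within $e^{O(m)}$. We give a short proof of both results, by one argument for all ranks and capacities. It also improves their factor for general partition matroids from about $e^{14d}$ to $e^{9d}$.

Our rounding lists the candidate vectors in a random order and adds them up with random phases and the fixed weights $1,1,\frac14,\frac19,\ldots$ The analysis rests on the elementary inequality $\E[\log\max(Z_0,Z_1,Z_2/2,Z_3/3,\ldots)]\ge\log\E[Z_0]$ for i.i.d.\ positive random variables. Apart from classical facts, the only result we use without proof is the ellipsoid method.
\end{abstract}

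\section{Introduction}

In determinant maximization, the input is a list of vectors $\bv_j$ in dimension $d$ and a family of feasible index sets. The task is to find a feasible $S$ with $\det(\sum_{j\in S}\bv_j\bv_j^T)$ as large as possible. When fewer than $d$ vectors can be selected, one maximizes the volume they span instead. These objectives appear in experimental design and in the selection of diverse subsets of data. We study partition matroid constraints, which divide the vectors into groups and give each group a quota.

Even under a cardinality constraint, an approximation factor exponential in $d$ is unavoidable unless $\mathrm{P}=\mathrm{NP}$ \cite{DEFM15}, and Nikolov \cite{Nik15} achieved such a factor in that case. For partition matroids of rank $m\le d$, Nikolov and Singh \cite{NS16} introduced a saddle-point relaxation that estimates the optimal value within $e^{m+o(m)}$. Finding a set that attains the estimate took another decade. A series of algorithms \cite{ESV17,MNST20,BLPST22,BLPS22} brought the factor down to $d^{O(d)}$.

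The gap was closed in September 2026 by Sun and Vondr\'ak \cite{SV26}, and independently by Bansal and Xu \cite{BX26} for $m\le d$. Two later papers treat arbitrary matroids. Bansal, Li, Singh and Xu \cite{BLSX26} give a deterministic algorithm with factor about $e^{14d}$, and Laddha \cite{Lad26} gives a randomized one with factor about $e^{2d}$. Each of these four proofs needs substantial machinery, which we review in Section~\ref{sec:prior}. Our aim is a proof for partition matroids that can be checked in a few pages.

\subsection{Our results}

We reprove the two main theorems of \cite{SV26}. A partition matroid is \emph{simple} if all its quotas equal $1$.

\begin{theorem}\label{thm:main}
Given vectors $\bv_j\in\Q^d$ and a partition matroid of rank $m\ge d$ on their indices, a randomized algorithm finds in expected polynomial time a basis $S$ with
\[
\det\Big(\sum_{j\in S}\bv_j\bv_j^T\Big)\ge e^{-9d}\,\OPT,
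\]
where $\OPT$ is the largest such determinant over independent sets. For simple partition matroids, $e^{-9d}$ can be replaced by $e^{-6d}$.
\end{theorem}

\begin{theorem}\label{thm:main2}
Given vectors $\bv_j\in\Q^d$ and a partition matroid of rank $m\le d$ on their indices, a randomized algorithm finds in expected polynomial time a basis $S$ with
\[
\Vol[\bv_j:j\in S]\ge e^{-3m}\,\OPT,
\]
where $\Vol$ is the $m$-dimensional volume and $\OPT$ is its largest value over bases.
\end{theorem}

The output always meets the guarantee. Restarting after a time limit therefore gives worst-case polynomial time and success with high probability. For $m>d$, the bounds in \cite{SV26} are $e^{-9d}$ for simple partition matroids and about $e^{-14d}$ in general.

\subsection{Our techniques}

We keep the outline of \cite{SV26}, which in turn builds on \cite{NS16,ESV17}: solve a saddle-point relaxation, form random linear combinations of the vectors, and replace these greedily by input vectors. We also take from \cite{SV26} the idea of comparing a logarithmic expectation with a fractional moment, one part at a time.

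The main difference is the random combination. Its coefficients have fixed magnitudes, and the comparison it satisfies loses \emph{nothing} per part. Every loss in the proof can then be charged to a rescaling of all vectors by one constant. Such a rescaling costs $e^{O(\min(m,d))}$, however many parts there are. So the cases $m<d$, $m=d$ and $m>d$ need no separate analyses.

We work throughout with $\det(I+\sum_{j\in S}\bv_j\bv_j^T)$. This objective contains both of the original ones as limits. It also keeps all matrices invertible and all logarithms bounded.

\subsection{AI usage statement}

The proofs and the text of this paper were produced by an AI model (Claude). Ideas taken from earlier work are credited where they are used.

\section{Preliminaries}

\paragraph{Partition matroid.}
The ground set $N$ is partitioned into $J_1,\ldots,J_r$, with quotas $1\le b_a\le|J_a|$. A set $S$ is independent if $|S\cap J_a|\le b_a$ for all $a$, and is a basis if equality holds for all $a$. The rank is $m=\sum_a b_a$. We write
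\[
k=\min(m,d).
\]

\paragraph{The regularized objective.}
For $\bu_1,\ldots,\bu_m\in\C^d$ and for $S\subseteq N$, define
\[
f(\bu_1,\ldots,\bu_m)=\det\Big(I+\sum_{i=1}^m\bu_i\bu_i^*\Big),\qquad
f(S)=\det\Big(I+\sum_{j\in S}\bv_j\bv_j^T\Big).
\]
Let $\OPT_f$ be the maximum of $f(S)$ over independent sets. We use two standard identities. The first is the Cauchy--Binet expansion, for any number of vectors:
\begin{equation}\label{eq:CB}
\det\Big(I+\sum_i t_i\bu_i\bu_i^*\Big)=\sum_{T:\,|T|\le d}\Vol^2[\bu_i:i\in T]\prod_{i\in T}t_i.
\end{equation}
Here $\Vol^2$ is the Gram determinant, equal to $1$ for $T=\emptyset$. For $t_i\ge0$, the determinant is thus at least $1$ and nondecreasing in each $t_i$. In particular, $\OPT_f$ is attained at a basis. If there are at most $m$ vectors, each monomial has degree at most $k$, so
\begin{equation}\label{eq:scale}
\det\Big(I+\gamma\sum_i\bu_i\bu_i^*\Big)\le\gamma^k\det\Big(I+\sum_i\bu_i\bu_i^*\Big)\qquad\text{for }\gamma\ge1.
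\end{equation}
The second identity is $\det(M+\bu\bu^*)=\det M\cdot(1+\bu^*M^{-1}\bu)$. It shows that, as a function of one argument with the others fixed, $f$ has the form
\begin{equation}\label{eq:quad}
q(\bu)=c+\bu^*H\bu,\qquad c>0,\quad H\succeq0.
\end{equation}
All logarithms are natural unless a base is shown.

\section{High-level overview}

\subsection{Prior techniques}\label{sec:prior}

\paragraph{The saddle-point relaxation.}
The relaxation of \cite{NS16} yields a distribution on each part, such that independent samples have a good determinant in expectation. This follows from Gurvits' capacity inequality \cite{Gur08}. It does not give an algorithm, because the expectation may come from exponentially rare outcomes.

\paragraph{Random linear combinations.}
Ebrahimi, Straszak and Vishnoi \cite{ESV17} round random linear combinations greedily, with a loss that depends on the sizes of the parts. Sun and Vondr\'ak remove this dependence by using $1/2$-stable coefficients, scaled according to the relaxation. Their basic inequality handles $m=d$. For $m>d$ they add a leverage score bound, derived from the minimax theorem and the KKT conditions, and they aggregate over $d\times d$ minors. For $m<d$ they add a Gaussian projection. General quotas require a further randomized reduction.

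\paragraph{Continuous rounding.}
The algorithms of \cite{BX26,BLSX26} move the fractional solution along directions in which a potential function increases. They analyze the Hessian of the relaxation, deal with its degeneracies, and discretize the process. The proof in \cite{BLSX26} has the merit of avoiding capacity inequalities.

\paragraph{Conditional expectations.}
Laddha \cite{Lad26} fixes the elements one at a time. This uses completely log-concave polynomials and a recent approximate counting algorithm of Chen and Liu.

\subsection{Intuition behind the new approach}

Suppose that one vector is to be chosen from a distribution $p$. A single sample will miss a vector that is valuable but rare. Instead, we keep sampling and give the $\ell$-th sample weight $1/\ell^2$. These weights are summable, so the weighted sum lies in a constant multiple of the absolute convex hull of the vectors, and greedy rounding applies. They also decay slowly. A vector of probability $p_j$ typically appears by position $1/p_j$, and so receives weight about $p_j^2$ or more. The stable coefficients of \cite{SV26} have this same scale.

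Random complex phases prevent cancellation: on logarithmic average, the sum is at least as good as its best term. Since $f$ is quadratic in each vector, the weight $1/\ell^2$ reduces $f^{1/4}$ by a factor of at most $\ell$. This leads to a maximum of terms $Z_\ell/\ell$ with $Z_\ell$ i.i.d. After we add one extra term of weight $1$, the geometric mean of this maximum is at least the ordinary mean of $Z_\ell$. In this way, rare outcomes contribute to a typical run.

\section{Algorithm and analysis}

We prove the following, and deduce Theorems~\ref{thm:main} and~\ref{thm:main2} in Section~\ref{sec:reduction}. Let $\nu=1$ if the matroid is simple, and $\nu=2$ otherwise.

\begin{theorem}\label{thm:reg}
An independent set $S$ with $f(S)\ge(400\nu^4)^{-k}\,\OPT_f$ can be found in expected polynomial time.
\end{theorem}

\paragraph{The relaxation.}
We use a variant of the programs in \cite{NS16,AG17,MNST20,BLSX26}. Let $P$ be the set of $\bx\in[0,1]^N$ with $\sum_{j\in J_a}x_j=b_a$ for all $a$. Put $B=2k+\lceil\log_2f(N)\rceil$ and
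\[
R(\bx,\bz)=e^{\langle\bx,\bz\rangle}\det\Big(I+\sum_{j\in N}x_je^{-z_j}\bv_j\bv_j^T\Big),\qquad
R(\bx)=\min_{\bz\in[0,B]^N}R(\bx,\bz).
\]
If $\bx$ is the indicator vector of a basis $S$, then \eqref{eq:CB} and $\bz\ge0$ give $R(\bx,\bz)\ge f(S)$. Hence $\max_P R(\bx)\ge\OPT_f$. The function $\log R(\bx,\bz)$ is concave in $\bx$ because $\log\det$ is concave. It is convex in $\bz$ because, by \eqref{eq:CB}, it is the logarithm of a nonnegative combination of exponentials of linear functions. So the ellipsoid method (see Appendix~\ref{sec:precision}) gives a rational $\bx\in P$ and a rational $\cR$ with
\begin{equation}\label{eq:solve}
\OPT_f\le\cR\le e^{\delta}R(\bx),\qquad\delta=10^{-3}.
\end{equation}

\paragraph{Slots.}
We divide $\bx$ into $m$ probability distributions, in the manner of Shmoys and Tardos \cite{ST93}. For each part $J_a$, tile $[0,b_a]$ by intervals of lengths $x_j$, $j\in J_a$. Cut $[0,b_a]$ at the integers into $b_a$ \emph{slots}, and number all the slots $1,\ldots,m$. Let $p_{ij}$ be the length of the overlap of slot $i$ with the interval of $j$ (zero if they belong to different parts). Then $p_i=(p_{ij})_{j\in N}$ is a probability distribution, and $\sum_ip_{ij}=x_j$. Since $x_j\le1$, each $j$ lies in the support of at most $\nu$ slots.

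Any choice of $j(i)\in\supp(p_i)$ for $i=1,\ldots,m$ gives an independent set $S=\{j(1),\ldots,j(m)\}$. No element is chosen more than $\nu$ times, so \eqref{eq:scale} gives
\begin{equation}\label{eq:repeat}
f(\bv_{j(1)},\ldots,\bv_{j(m)})\le\nu^kf(S)\le\nu^k\cR.
\end{equation}
From now on, $\bu_1,\ldots,\bu_m$ are independent random vectors, with $\bu_i=\bv_j$ for $j$ drawn from $p_i$. We write $f(\bu)$ for $f(\bu_1,\ldots,\bu_m)$. The next bound is the Nikolov--Singh estimate, adapted to our relaxation. Its short proof is in Appendix~\ref{sec:gap}.

\begin{proposition}\label{prop:gap}
$\E[f(\bu)]\ge e^{-k}R(\bx)$.
\end{proposition}

\paragraph{The rounding.}
Set $\lambda_0=1$ and $\lambda_\ell=1/\ell^2$ for $\ell\ge1$. These weights sum to $1+\pi^2/6<\beta:=2.645$.

\begin{algorithm}[H]
\caption{Rounding by random orderings}\label{alg:round}
\begin{algorithmic}[1]
\Require Vectors $\bv_j$, distributions $p_1,\ldots,p_m$, and the bound $\cR$.
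\Ensure An independent set $S$.
\Repeat
\For{$i=1,\ldots,m$, independently}
\State List $\supp(p_i)$ as $j_0,j_1,j_2,\ldots$ by sampling from $p_i$ without replacement.
\State $\bw_i\gets\sum_\ell\lambda_\ell\,\omega_\ell\,\bv_{j_\ell}$, with the $\omega_\ell$ independent and uniform on the unit circle in $\C$.
\EndFor
\For{$i=1,\ldots,m$}
\State Pick $j(i)\in\supp(p_i)$ maximizing $f(\bv_{j(1)},\ldots,\bv_{j(i)},\bw_{i+1}/\beta,\ldots,\bw_m/\beta)$.
\EndFor
\State $S\gets\{j(1),\ldots,j(m)\}$.
\Until{$f(S)\ge(400\nu^4)^{-k}\,\cR$}
\State \Return $S$.
\end{algorithmic}
\end{algorithm}

We first check the greedy step. Write $f(\bw)$ for $f(\bw_1,\ldots,\bw_m)$.

\begin{lemma}\label{lem:greedy}
In every iteration, $f(S)\ge(\nu\beta^2)^{-k}f(\bw)$.
\end{lemma}

\begin{proof}
The coefficients of $\bw_i/\beta$ have absolute values summing to at most $1$. For any $q$ as in \eqref{eq:quad}, the triangle inequality for $\|H^{1/2}\cdot\|$ therefore gives $q(\bw_i/\beta)\le\max_{j\in\supp(p_i)}q(\bv_j)$. So no greedy replacement decreases $f$. By \eqref{eq:repeat} and \eqref{eq:scale},
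\[
\nu^kf(S)\ge f(\bv_{j(1)},\ldots,\bv_{j(m)})\ge f(\bw_1/\beta,\ldots,\bw_m/\beta)\ge\beta^{-2k}f(\bw).\qedhere
\]
\end{proof}

\subsection{Analysis of the sampling procedure}

Since $\cR\ge\OPT_f$, the set returned by Algorithm~\ref{alg:round} is as good as Theorem~\ref{thm:reg} requires. It remains to bound the number of iterations.

\begin{theorem}\label{thm:sampling}
Each iteration of Algorithm~\ref{alg:round} meets the stopping condition with probability at least $1/250$.
\end{theorem}

This follows from a comparison between the random combinations $\bw_i$ and the plain samples $\bu_i$, which we prove in Section~\ref{sec:harmonic}.

\begin{lemma}\label{lem:compare}
$\E[\log f(\bw)]\ge4\log\E[f(\bu)^{1/4}]$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sampling}]
Let $X=f(\bu)/(\nu^k\cR)$. By \eqref{eq:repeat} we have $X\le1$. Together with Proposition~\ref{prop:gap} and \eqref{eq:solve}, this gives
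\[
\E[X^{1/4}]\ge\E[X]\ge e^{-\delta}(e\nu)^{-k}.
\]
Lemmas~\ref{lem:greedy} and~\ref{lem:compare} now imply
\[
\E\Big[\log\frac{\cR}{f(S)}\Big]\le2k\log\beta-4\log\E[X^{1/4}]\le k\log(e^4\beta^2\nu^4)+4\delta\le k\log(385\nu^4)-\delta,
\]
where we used $e^4\beta^2<383$ and $383e^{5\delta}<385$. The spare $\delta$ will absorb rounding errors. The variable $\log(\cR/f(S))$ is nonnegative because $S$ is independent. By Markov's inequality, it exceeds $k\log(400\nu^4)$ with probability at most $\log(385\nu^4)/\log(400\nu^4)<1-1/250$.
\end{proof}

\subsection{The ``harmonic maximum'' inequality}\label{sec:harmonic}

The following inequality is the core of the proof. It is related to results on selecting a sample of small index from an i.i.d.\ list \cite{HJMR10,LE18}, but we know of no reference for this form.

\begin{lemma}[Harmonic maximum]\label{lem:harmonic}
Let $Z,Z_0,Z_1,\ldots$ be i.i.d.\ with finitely many values, all positive. Then $W=\max(Z_0,Z_1,Z_2/2,Z_3/3,\ldots)$ satisfies
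\[
\E[\log W]\ge\log\E[Z].
\]
\end{lemma}

\begin{proof}
Let $h(t)=\E[\max(Z,t)]$. This function is continuous and piecewise linear, with $h'(t)=\Pp(Z\le t)$ outside a finite set. For $t>0$,
\[
\sum_{\ell\ge1}\Pp(Z>\ell t)=\E\big[\lceil Z/t\rceil-1\big]\ge\frac{h(t)}t-1.
\]
Using $1-s\le e^{-s}$ and then $e^{1-s}\le1/s$, we get, outside the same finite set,
\[
\Pp(W\le t)=\Pp(Z\le t)\prod_{\ell\ge1}\big(1-\Pp(Z>\ell t)\big)\le h'(t)\,e^{1-h(t)/t}\le\frac{t\,h'(t)}{h(t)}.
\]
Let $\tau$ be the largest value of $Z$. Then $W\le\tau$, $h(\tau)=\tau$ and $h(0)=\E[Z]$. Therefore
\[
\log\tau-\E[\log W]=\int_0^\tau\Pp(W\le t)\,\frac{dt}t\le\int_0^\tau\frac{h'(t)}{h(t)}\,dt=\log\tau-\log\E[Z].\qedhere
\]
\end{proof}

Write $\G[Y]=\exp\E[\log Y]$ for the geometric mean of a random variable $Y$. Every variable to which we apply $\G$ lies between two positive constants, so all expectations are finite. We now treat a single slot.

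\begin{lemma}\label{lem:one}
For every slot $i$ and every $q$ of the form \eqref{eq:quad}, $\G[q(\bw_i)^{1/4}]\ge\E[q(\bu_i)^{1/4}]$.
\end{lemma}

\begin{proof}
Fix $\bv,\bw'\in\C^d$, and let $\omega$ be uniform on the unit circle. Cauchy--Schwarz for the vectors $(\sqrt c,H^{1/2}\bv)$ and $(\sqrt c,H^{1/2}(\bv+\omega\bw'))$ gives
\[
q(\bv)\,q(\bv+\omega\bw')\ge|q(\bv)+\omega\,\bv^*H\bw'|^2.
\]
By Jensen's formula, $\E[\log|\alpha+\omega\alpha'|]=\log\max(|\alpha|,|\alpha'|)$ for complex $\alpha\ne0$ and $\alpha'$. So the logarithm of the right-hand side has mean at least $2\log q(\bv)$. Since $q(\omega\bv+\bw')=q(\bv+\bar\omega\bw')$, we conclude that
\[
\E[\log q(\omega\bv+\bw')]\ge\log q(\bv).
\]

Now condition on the list $j_0,j_1,\ldots$ of slot $i$. Apply the last inequality with $\omega\bv$ equal to the $\ell$-th term of $\bw_i$, and $\bw'$ the sum of the other terms. As $\lambda_\ell\le1$, we have $q(\lambda_\ell\bv_{j_\ell})\ge\lambda_\ell^2\,q(\bv_{j_\ell})$. Taking the best $\ell$,
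\[
\E\big[\log q(\bw_i)^{1/4}\;\big|\;j_0,j_1,\ldots\big]\ge\log\max_\ell\sqrt{\lambda_\ell}\;q(\bv_{j_\ell})^{1/4}.
\]
The list can be generated by drawing an infinite i.i.d.\ sequence from $p_i$ and deleting repetitions. Deletion only moves first occurrences to earlier positions, where the weights are at least as large. So the maximum above is at least the variable $W$ of Lemma~\ref{lem:harmonic} for $Z=q(\bu_i)^{1/4}$, and that lemma finishes the proof.
\end{proof}

To combine the slots, we use the classical fact that the geometric mean is superadditive. If $Y=\sum_jY_j$ is a finite sum of positive variables, then
\begin{equation}\label{eq:super}
\sum_j\G[Y_j]=\G[Y]\sum_j\G[Y_j/Y]\le\G[Y]\sum_j\E[Y_j/Y]=\G[Y].
\end{equation}
The induction below parallels those in \cite{HJ12,SV26}.

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
Let $F=f^{1/4}$. For $0\le i\le m$, put
\[
\phi_i=\E_{\bu_{>i}}\,\G_{\bw_{\le i}}\big[F(\bw_{\le i},\bu_{>i})\big],
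\]
where the subscripts on $\E$ and $\G$ show which variables are averaged. We need $\phi_m\ge\phi_0$, so it suffices to show $\phi_i\ge\phi_{i-1}$. Fix $\bu_{>i}$. Lemma~\ref{lem:one} and then \eqref{eq:super} give
\[
\G_{\bw_{<i}}\G_{\bw_i}\big[F(\bw_{<i},\bw_i,\bu_{>i})\big]
\ge\G_{\bw_{<i}}\E_{\bu_i}\big[F(\bw_{<i},\bu_i,\bu_{>i})\big]
\ge\E_{\bu_i}\G_{\bw_{<i}}\big[F(\bw_{<i},\bu_i,\bu_{>i})\big].
\]
By independence, $\G_{\bw_{<i}}\G_{\bw_i}=\G_{\bw_{\le i}}$. Averaging over $\bu_{>i}$ gives $\phi_i\ge\phi_{i-1}$.
\end{proof}

This proves Theorem~\ref{thm:sampling}, and with it Theorem~\ref{thm:reg}.

\section{Reduction from the original objectives to the regularized one}\label{sec:reduction}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:main2}]
After clearing denominators, we may assume that the vectors are integral. For a basis $S$, let
\[
\sigma(S)=\sum_{T\subseteq S,\ |T|=k}\Vol^2[\bv_j:j\in T].
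\]
This integer equals $\det(\sum_{j\in S}\bv_j\bv_j^T)$ when $m\ge d$, and $\Vol^2[\bv_j:j\in S]$ when $m\le d$. Let $\sigma^*$ be its maximum over bases. If $\sigma^*=0$, every basis is optimal, so assume $\sigma^*\ge1$.

Put $C=400\nu^4$ and $L=200\,C^kf(N)$, an integer of polynomial bit length. Let $f_L$ be the regularized objective for the vectors $L\bv_j$. By \eqref{eq:CB}, every basis satisfies
\[
\sigma(S)\le L^{-2k}f_L(S)\le\sigma(S)+f(N)/L^2\le\sigma(S)+C^{-k}/200.
\]
Apply Theorem~\ref{thm:reg} to $f_L$ and extend the output to a basis $S$, which does not decrease $f_L$. Then
\[
\sigma(S)\ge C^{-k}\sigma^*-C^{-k}/200\ge0.995\,C^{-k}\sigma^*\ge(403\nu^4)^{-k}\sigma^*.
\]
Since $403<e^6$ and $16\cdot403<e^9$, Theorem~\ref{thm:main} follows. Taking square roots gives Theorem~\ref{thm:main2} for simple partition matroids, and with $e^{-9m/2}$ in place of $e^{-3m}$ for the others.

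To obtain $e^{-3m}$ in general, replace each part $J_a$ by $b_a$ copies with quota $1$, as in \cite{SV26,BX26}. A choice that repeats a vector has volume $0$, so the optimum is unchanged, and an output of positive volume is a basis of the original matroid. If the output has volume $0$, then $\OPT=0$ and we return any basis.
\end{proof}

\appendix

\section{Finite precision}\label{sec:precision}

\paragraph{Solving the relaxation.}
We use the ellipsoid method in the following standard form \cite[Chapter~4]{GLS88}. Consider a convex $K$-Lipschitz function on a polytope given by rational inequalities. Suppose its values can be computed to additive error $\eta$ in time polynomial in the input size and $\log(1/\eta)$. Then a rational point of the polytope within $\eta$ of the minimum value can be found in time polynomial in the input size, $\log K$ and $\log(1/\eta)$.

The matrix in $R(\bx,\bz)$ is always $\succeq I$. Hence the partial derivatives of $\log R(\bx,\bz)$ in $x_j$ and $z_j$ are at most $B+\|\bv_j\|^2$ in absolute value. One application of the method evaluates $\log R(\bx)$. This is a minimum of concave functions with a common Lipschitz bound, so a second application maximizes it over $P$. Working to accuracy $\delta/10$ and rounding the value up gives \eqref{eq:solve}.

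\paragraph{Sampling.}
The probabilities $p_{ij}$ are rational, so the lists can be sampled exactly in expected polynomial time. Replace each phase by a point of the closed unit disc with rational coordinates, within distance $\eta$ of it. Lemma~\ref{lem:greedy} still holds for the perturbed vectors. The function $\log f$ is $1$-Lipschitz in each argument, since it has the form $\log\det M+\log(1+\|M^{-1/2}\bu\|^2)$ with $M\succeq I$. So $\log f(\bw)$ changes by at most $m\beta\eta\max_j\|\bv_j\|$. With polynomially many bits, this is below the spare $\delta$ in the proof of Theorem~\ref{thm:sampling}. The rest of the algorithm is exact rational arithmetic.

\section{Integrality gap}\label{sec:gap}

We prove Proposition~\ref{prop:gap} by Gurvits' induction \cite{Gur08}, which was applied to such problems in \cite{NS16,AGSS17}. We arrange it around the differential operators of Marcus, Spielman and Srivastava \cite{MSS15}.

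A polynomial is \emph{stable} if it does not vanish when all its variables lie in the open upper half-plane. By Hurwitz's theorem, substituting real numbers for some variables of a stable polynomial gives a stable polynomial or the zero polynomial (see \cite{Wag11}).

\begin{lemma}\label{lem:capacity}
Let $A_i=\E[\bu_i\bu_i^T]$. There are $t_1,\ldots,t_m\in(0,1]$ such that
\[
\frac{\det(I+\sum_it_iA_i)}{t_1\cdots t_m}\le\E\Big[\det\Big(I+e\sum_i\bu_i\bu_i^T\Big)\Big].
\]
\end{lemma}

\begin{proof}
For $0\le i\le m$, define the polynomial
\[
Q_i(t_{i+1},\ldots,t_m)=\E\Big[\det\Big(I+e\sum_{\ell\le i}\bu_\ell\bu_\ell^T+\sum_{\ell>i}t_\ell A_\ell\Big)\Big].
\]
It is at least $1$ at nonnegative arguments, so the zero polynomial will not arise in our uses of Hurwitz's theorem. For any matrix $M$, we have $\E[\det(M+e\bu_i\bu_i^T)]=\det M+e\operatorname{tr}(\operatorname{adj}(M)A_i)$, and the trace is the derivative of $\det(M+tA_i)$ at $t=0$. Hence
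\begin{equation}\label{eq:rec}
Q_i=\big(Q_{i-1}+e\,\partial_{t_i}Q_{i-1}\big)\big|_{t_i=0}.
\end{equation}

\emph{Each $Q_i$ is stable.} Suppose that $(I+\sum_\ell t_\ell A_\ell)\xi=0$ with all $\operatorname{Im}t_\ell>0$. Multiplying by $\xi^*$ and taking imaginary parts gives $\xi^*A_\ell\xi=0$ for all $\ell$, and then $\xi^*\xi=0$. So $Q_0$ is stable. Next, let $g(t)$ be a univariate stable polynomial. In the upper half-plane, $g'/g$ is the sum of $1/(t-\rho)$ over the roots $\rho$, so it is zero or has negative imaginary part. Thus $g+eg'$ is stable. Applying this in the variable $t_i$, and then Hurwitz's theorem to \eqref{eq:rec}, shows that $Q_i$ is stable whenever $Q_{i-1}$ is.

\emph{Choosing $t_m,\ldots,t_1$ in this order.} Given $t_{i+1},\ldots,t_m\in(0,1]$, the polynomial $g(t)=Q_{i-1}(t,t_{i+1},\ldots,t_m)$ is real, stable, and positive for $t\ge0$. So all its roots are real and negative. It follows that $g(t)=g(0)\prod_\rho(1+t/|\rho|)\le g(0)e^{st}$ for $t\ge0$, where $s=g'(0)/g(0)\ge0$. Take $t_i=1/(1+s)$. Convexity gives $e^\theta\le1-\theta+e\theta$ on $[0,1]$, so by \eqref{eq:rec},
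\[
\frac{Q_{i-1}(t_i,\ldots,t_m)}{t_i}\le g(0)(1+s)\,e^{s/(1+s)}\le g(0)(1+es)=Q_i(t_{i+1},\ldots,t_m).
\]
Chaining these inequalities gives $Q_0(t_1,\ldots,t_m)/(t_1\cdots t_m)\le Q_m$, as claimed.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
Take $t_i=e^{-y_i}$ from Lemma~\ref{lem:capacity}, so that $y_i\ge0$. By \eqref{eq:scale} and \eqref{eq:repeat},
\[
e^{\sum_iy_i}\det\Big(I+\sum_ie^{-y_i}A_i\Big)\le e^k\,\E[f(\bu)]\le(2e)^kf(N)\le e^B.
\]
The determinant is at least $1$, so every $y_i\le B$. Let $z_j=\sum_ip_{ij}y_i/x_j$ if $x_j>0$, and $z_j=0$ otherwise. Then $\bz\in[0,B]^N$ and $\langle\bx,\bz\rangle=\sum_iy_i$. By convexity, $x_je^{-z_j}\le\sum_ip_{ij}e^{-y_i}$. Since $A_i=\sum_jp_{ij}\bv_j\bv_j^T$, the monotonicity in \eqref{eq:CB} shows that $R(\bx,\bz)$ is at most the left-hand side above. Hence $R(\bx)\le e^k\,\E[f(\bu)]$.
\end{proof}

\end{document}
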